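\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{A free boundary stability inequality and the conformal type of surfaces
with critical area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a complete noncompact surface on which
$$L=\Delta+V-aK$$
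is non-positive, with $V\ge0$ and $0<a\le1/4$. By work of Espinar--Rosenberg and
B\'erard--Castillon, $\Sigma$ is conformally $\C$ or $\C^*$ if its area growth is
below a critical rate, which is $r^{2+4a/(1-4a)}$ for $a<1/4$ and exponential for
$a=1/4$.

We find all the conformal types that occur when the critical rate is allowed: they
are $\C$, $\C^*$ and the Riemann surfaces of Parreau--Widom type. The area bound is
needed only along a sequence of radii. If it is relaxed by an arbitrarily slowly
growing function, then every open Riemann surface occurs. We also prove a
Huber-type theorem at the critical rate.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be an oriented minimal surface, with unit normal $N$, second
fundamental form $A$ and Gaussian curvature $K$, in an oriented $3$-manifold of
scalar curvature $S$. Its second variation of area is governed by the operator
\begin{equation}\label{jacobi}
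\Delta+|A|^2+{\rm Ric}(N,N)=\Delta+\tfrac12(S+|A|^2)-K ,
\end{equation}
and $\Sigma$ is stable when this operator is non-positive. If $S\ge0$, it belongs
to the family
$$L=\Delta+V-aK,\qquad V\ge0,\quad a>0 ,$$
which makes sense on any Riemannian surface. One would like to know which conformal
types a complete noncompact surface can have when $L$ is non-positive.

The question goes back to D. Fischer-Colbrie and R. Schoen \cite{FCS}, who excluded
the disk for $a\ge1$ and asked for the best constant. After contributions by M. do
Carmo and C. K. Peng \cite{dCP}, A. V. Pogorelov \cite{P}, S. Kawai \cite{K}, and
T. Colding and W. Minicozzi \cite{CM}, P. Castillon \cite{Ca} showed that for
$a>1/4$ the only possibilities are $\C$ and $\C^*=\C\setminus\{0\}$.

J. M. Espinar and H. Rosenberg \cite{ER} began the study of the range $0<a\le1/4$.
They assume that the geodesic disks satisfy $\Area(D(r))\sim Cr^k$. Their main
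theorem gives Castillon's conclusion for $k<2$, and parabolicity and finite
topology for $k=2$. The strongest result we know is due to P. B\'erard and P.
Castillon \cite[Theorems 1.2 and 1.3]{BC}. Put $k_a=2+\frac{4a}{1-4a}$.

\medskip
{\bf Theorem (B\'erard--Castillon):} {\it Let $L$ be non-positive on a complete
noncompact surface $\Sigma$. Suppose that $a<1/4$ and $\Area(D(r))=o(r^{k_a})$, or
that $a=1/4$ and $\log\Area(D(r))=o(r)$. Then $\Sigma$ has at most quadratic area
growth, $\int_\Sigma V\le2\pi a\chi(\Sigma)$, and $\Sigma$ is conformally $\C$ or
is a flat cylinder.}
\medskip

They also show, with metrics on the disk, that this conclusion fails at the
critical rate of growth. Further examples at $a=1/4$ appear in the recent work of
D. Liu \cite{Liu}. As far as we know, no restriction on the conformal type has
been obtained at the critical rate. Here we give the complete list of types. We
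measure growth by
\begin{equation}\label{theta}
\Theta_a=\liminf_{r\to\infty}\frac{\Area(D(r))}{r^{k_a}}\quad(a<1/4),\qquad
\Theta_{1/4}=\liminf_{r\to\infty}\frac{\log\Area(D(r))}{r}.
\end{equation}
The answer involves a class from the theory of Hardy spaces. A Riemann surface
with Green's function $G$ is of \emph{Parreau--Widom type} if the first Betti
number of $\{G>t\}$ is an integrable function of $t\in(0,\infty)$. For example,
the unit disk minus a closed discrete set $\{z_i\}$ is of this type exactly when
$\sum(1-|z_i|)<\infty$.

Section 2 contains the notation and the results we quote. In Section 3 we prove a
stability inequality whose test functions are harmonic (after squaring) inside a
compact domain and depend on the distance to the domain outside it. The two pieces
fit together with a bounded error because the domain solves a Bernoulli free
boundary problem.

In Section 4 we deduce the classification.

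\medskip
{\bf Theorem \ref{main}:} {\it Let $\Sigma$ be complete and noncompact, let
$0<a\le1/4$, and suppose that $L$ is non-positive. If $\Theta_a=0$, the conclusions
of the B\'erard--Castillon theorem hold. If $0<\Theta_a<\infty$, then $\Sigma$ is
hyperbolic and of Parreau--Widom type.}

\medskip
{\bf Theorem \ref{class}:} {\it Let $0<a\le1/4$. An open Riemann surface has a
complete conformal metric with $\Delta-aK$ non-positive and $\Theta_a<\infty$ if
and only if it is $\C$, $\C^*$, or of Parreau--Widom type.}
\medskip

The case $\Theta_a=0$ differs from \cite{BC} only in the use of a lower limit. The
new content is the case $0<\Theta_a<\infty$, where we also bound the integral of
the Betti numbers in terms of $\log\Theta_a$.

Section 5 treats operators which are non-positive outside a compact set, and shows
that the hypothesis $\Theta_a<\infty$ cannot be relaxed.

\medskip
{\bf Theorem \ref{huber}:} {\it Let $\Sigma$ be complete and noncompact, with
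$0<a\le1/4$ and $\Theta_a<\infty$. If $L$ is non-positive outside a compact set,
then $\Sigma$ is conformally a compact Riemann surface with finitely many
punctures, or is of Parreau--Widom type.}

\medskip
{\bf Theorem \ref{flex}:} {\it Let $0<a\le1/4$ and let $\omega(r)\to\infty$ as
$r\to\infty$. Every open Riemann surface has a complete conformal metric such that
$\Delta-aK$ is non-positive and, along a sequence $r\to\infty$, $\Area(D(r))$ is at
most $\omega(r)r^{k_a}$ if $a<1/4$, and at most $e^{r\omega(r)}$ if $a=1/4$.}
\medskip

Section 6 gives applications to minimal surfaces and to surfaces with $K\ge-1$
whose spectrum starts at $1/4$.

\section{Preliminaries}

Throughout, $\Sigma$ is a smooth, connected, oriented, noncompact surface without
boundary, and $D(r)$ is the geodesic disk of radius $r$ about a fixed point $p$.
The number $\Theta_a$ does not depend on $p$. We always take $0<a\le1/4$ and write
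$$\alpha=\frac1{4a},\qquad \beta=k_a-2=\frac1{\alpha-1}\ \ (a<1/4),\qquad
\gamma=\begin{cases}1-4a,&a<1/4,\\ 1,&a=1/4.\end{cases}$$

The potential $V\ge0$ is locally integrable. A \emph{test function} is a Lipschitz
function with compact support. We set
$$I_0(f)=\int_\Sigma\left(|\nabla f|^2+aKf^2\right),\qquad
I(f)=I_0(f)-\int_\Sigma Vf^2 ,$$
so $L$ is non-positive when $I\ge0$ on test functions. For smooth $u>0$,
integration by parts gives
\begin{equation}\label{ground}
I_0(f)=\int_\Sigma|\nabla f-f\nabla\log u|^2
+\int_\Sigma\Big(aK-\frac{\Delta u}{u}\Big)f^2 .
\end{equation}

A \emph{domain} is a compact connected subsurface with smooth boundary. It is
\emph{full} if no component of its complement is relatively compact. Full domains
exhaust $\Sigma$. For $E\subset\Sigma$, let $n(E)$ be the rank of
$H_1(E;\R)\to H_1(\Sigma;\R)$. It increases with $E$, it is at most the Betti
number $b_1(E)$, and it tends to $b_1(\Sigma)=1-\chi(\Sigma)$ along an exhaustion.

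If a domain $P$ lies in the interior of a domain $\Omega$, the \emph{capacity
potential} of $(P,\Omega)$ is the continuous function which is $1$ on $P$, $0$
outside $\Omega$, and harmonic in between. As $\Omega$ exhausts $\Sigma$, these
functions increase to a function $h_P>0$, and their Dirichlet integrals decrease to
$$\capa(P)=\inf\Big\{\int_\Sigma|\nabla f|^2: f\text{ a test function, }
f=1\text{ on }P\Big\}.$$
The surface is \emph{parabolic} if $\capa(P)=0$, and \emph{hyperbolic} otherwise.
A complete surface of finite area is parabolic.

On a hyperbolic surface we normalize the Green's function by
$\Delta G(\cdot,q)=-2\pi\delta_q$, and write $G=G(\cdot,p)$. For $t>0$, the set
$\{G>t\}$ is connected and has Green's function $G-t$. If a cycle in $\{G>t\}$
bounds in $\Sigma$, the region it bounds lies in $\{G>t\}$ by the minimum
principle. Hence
$$B(t):=b_1(\{G>t\})=n(\{G>t\}).$$
This function is non-increasing and vanishes for large $t$.

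\begin{definition}
$\Sigma$ is of Parreau--Widom type if it is hyperbolic and
$\int_0^\infty B(t)\,dt<\infty$.
\end{definition}

The condition does not depend on $p$, and it implies that bounded holomorphic
functions separate the points of $\Sigma$ (see \cite{W,Has}).

We use two regularity theorems. The first is Fiala's inequality, in the form
established by Hartman and by Shiohama and Tanaka (see \cite{Har} and
\cite[Chapters 4 and 5]{SST}).

\begin{theorem}\label{fiala}
Let $Z$ be a closed smooth disk in a complete surface, and let
$Z^t=\{\dist(\cdot,Z)\le t\}$. For almost every $t>0$, $Z^t$ is a surface with
piecewise smooth boundary, of length $l(t)$. In the sense of distributions on
$(0,\infty)$,
$$l'(t)\le2\pi\chi(Z^t)-\int_{Z^t}K .$$
\end{theorem}

The second is due to H. W. Alt and L. A. Caffarelli \cite[Sections 2, 3 and
8]{AC}; the higher regularity relies on \cite{KN}.

\begin{theorem}\label{ac}
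Let $O\subset\R^2$ be open and let $Q>0$ be smooth on $O$. Suppose that $h\ge0$
minimizes $\int(|\nabla h|^2+Q^2{\bf 1}_{\{h>0\}})$ with respect to compactly
supported $H^1$ perturbations. Then:
\begin{enumerate}
\item $h$ is locally Lipschitz, and harmonic on $\{h>0\}$.
\item There are absolute constants $c,C>0$ with the following property. Let $B_r$
be a disk with closure in $O$, and let $M$ be the mean of $h$ on $\partial B_r$.
If $M>Cr\sup_{B_r}Q$, then $h>0$ on $B_r$. If $M<cr\inf_{B_r}Q$, then $h=0$ on
$B_{r/2}$.
\item In $O$, the set $\{h>0\}$ is an open set with smooth boundary. The function
$h$ is smooth up to this boundary, and $|\nabla h|=Q$ on it.
\end{enumerate}
\end{theorem}

The theorem applies on a Riemannian surface: in a chart where the metric is
$e^{2\varphi}|dz|^2$, one replaces $Q$ by $Qe^\varphi$.

\section{A free boundary stability inequality}

In this section $\Sigma$ is complete. We first work outside a domain. The next two
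lemmas adapt the method of \cite{CM,Ca,ER} to the distance from a domain; the
profiles $\xi$ in the second one are those of \cite{BC}.

\begin{lemma}\label{radial}
Let $\Omega$ be a domain, $\rho=\dist(\cdot,\Omega)$ and
$\ell\ge\Length(\partial\Omega)$. Let $\Phi$ be a non-increasing, compactly
supported, $C^1$ and piecewise smooth function on $[0,\infty)$. Then
\begin{equation}\label{cm}
\int_\Sigma K\,\Phi(\rho)\le2\pi(1-n(\Omega))\Phi(0)-\Phi'(0)\,\ell
-\int_{\Sigma\setminus\Omega}\Phi''(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Given $\delta>0$, choose a closed smooth disk $Z\subset\Omega$ with
$\Omega\subset Z^\delta$, for instance a thin neighborhood of a simple arc through
a fine net. Then $\rho_\delta=\dist(\cdot,Z)$ satisfies
$\rho\le\rho_\delta\le\rho+\delta$. For almost every $t>\delta$, the surface $Z^t$
is connected and contains $\Omega$, so $\chi(Z^t)\le1-n(\Omega)$.

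Let $\phi\ge0$ be smooth with compact support in $(0,\infty)$, and let
$\Psi(r)=\int_r^\infty\phi$. For small $\delta$, Theorem \ref{fiala} and the
co-area formula give
$$\int_\Sigma K\,\Psi(\rho_\delta)=\int_0^\infty\phi(t)\Big(\int_{Z^t}K\Big)dt
\le2\pi(1-n(\Omega))\Psi(0)+\int_\Sigma\phi'(\rho_\delta).$$
Letting $\delta\to0$, we may replace $\rho_\delta$ by $\rho$. By approximation, we
may then take $\phi(r)=-\Phi'(r)\min\{r/\eps,1\}$. As $\eps\to0$ we have
$\Area(\{0<\rho<\eps\})/\eps\to\Length(\partial\Omega)$, and \eqref{cm} follows.
\end{proof}

The choice $\Phi(r)=(1-r/R)_+^2$ yields
\begin{equation}\label{area}
\frac{2}{R^2}\Area(\{0<\rho<R\})\le2\pi+\frac{2\ell}R
-\int_\Sigma K\,(1-\rho/R)_+^2 .
\end{equation}
Taking for $\Omega$ a geodesic disk that shrinks to $p$, we get
\begin{equation}\label{area2}
\Area(D(R))\le R^2\Big(\pi+\frac12\int_{D(R)}|K|\Big).
\end{equation}

\begin{lemma}\label{outside}
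There is a constant $C_0=C_0(a)>0$ with the following property. If
$\Theta_a<\theta<\infty$, $\Omega$ is a domain and
$\ell\ge\Length(\partial\Omega)$, then there is a test function $F$ with
$0\le F\le1$, $F=1$ on $\Omega$, and
$$I_0(F)\le2\pi a(1-n(\Omega))+C_0\,\theta^\gamma\ell^{4a}.$$
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\kappa$ which is $1$ on $[0,1/4]$ and $0$ on
$[1/2,\infty)$. Given a smooth decreasing $\xi>0$ with $\xi(0)=1$, put
$\xi_R(r)=\xi(r)\kappa(r/R)$ and $F=\xi_R(\rho)$. For large $R$, $F$ is supported
in $D(R)$. By \eqref{cm},
$$I_0(F)\le2\pi a(1-n(\Omega))-2a\xi'(0)\ell+\int_{\Sigma\setminus\Omega}E_R(\rho),
\qquad E_R=(1-2a)(\xi_R')^2-2a\xi_R\xi_R'' .$$

If $a<1/4$, take $\xi(r)=(1+r/\sigma)^{-\beta/2}$ with
$\sigma=(\ell/\theta)^{1-4a}$. Since $\beta(1-4a)=4a$, the function $E_R$ vanishes
outside $[R/4,R/2]$. On this interval, $|E_R|\le C(a)\sigma^\beta R^{-k_a}$. Choose
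a large $R$ with $\Area(D(R))\le\theta R^{k_a}$. The last two terms are then at
most
$$a\beta\,\ell/\sigma+C(a)\,\sigma^\beta\theta
=(a\beta+C(a))\,\theta^{1-4a}\ell^{4a}.$$

If $a=1/4$, take $\xi(r)=e^{-2\theta r}$, so that $-2a\xi'(0)\ell=\theta\ell$.
Again $E_R$ vanishes outside $[R/4,R/2]$, and $|E_R|\le C(\theta)e^{-\theta R}$ for
$R\ge1$. Since $\liminf_{R\to\infty}e^{-\theta R}\Area(D(R))=0$, we can choose $R$
so that the integral is at most $\theta\ell$.
\end{proof}

The estimate above involves the length of $\partial\Omega$. Inside $\Omega$ we
shall meet instead the entropy of harmonic measure on $\partial\Omega$. To compare
the two, we need domains on whose boundary harmonic measure is nearly proportional
to length. We get them from Theorem \ref{ac}, using a slowly varying weight to
keep the minimizer in a compact set. This device is modelled on Gromov's
$\mu$-bubbles \cite{Gr}.

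\begin{lemma}\label{bernoulli}
Suppose that $\Sigma$ has infinite area, and let $P$ be a full domain. There are
positive numbers $\lambda_j\to0$ and domains $\Omega_j$, containing $P$ in their
interior, such that the capacity potentials $h_j$ of $(P,\Omega_j)$ and the numbers
$c_j=\int|\nabla h_j|^2$ satisfy
\begin{equation}\label{entropy}
\Length(\partial\Omega_j)\le\frac{c_j}{\lambda_j},\qquad
\int_{\partial\Omega_j}|\nabla h_j|\log\frac{|\nabla h_j|}{\lambda_j}\le c_j .
\end{equation}
Moreover, $c_j\to\capa(P)$, and $h_j\to h_P$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a closed exterior collar of $\partial P$, and let $v$ be the
capacity potential of $(P,P\cup\mathcal N)$. The components of $\mathcal N$ are
annuli, so $|\nabla v|\ge\lambda_0$ on $\mathcal N$ for some $\lambda_0\in(0,1)$.
Put $J_0=\int|\nabla v|^2+\Area(P\cup\mathcal N)$. Fix a domain
$U\supset P\cup\mathcal N$ and a number $0<\lambda<\lambda_0$.

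\smallskip
\emph{Step 1: the variational problem.} Choose a domain $U'\supset P$ of area
greater than $1+J_0/\lambda^2$. By the Poincar\'e inequality on $U'$, there is
$c_*>0$ such that every $H^1$ function which is $1$ on $P$, and vanishes on a subset
of $U'$ of area at least $1$, has Dirichlet integral at least $c_*$. Set
$\eps=2\lambda c_*/J_0$. By completeness, there is a smooth compactly supported
$\eta_0:\Sigma\to[0,1]$ with $\eta_0=1$ on $U$ and $|\nabla\eta_0|\le\eps$. Take
domains $U_1,U_2$ with ${\rm supp}\,\eta_0\subset{\rm int}\,U_1$ and
$U_1\subset{\rm int}\,U_2$. For $0<\delta<1$, put $\eta=\delta+(1-\delta)\eta_0$ and
$$J(h)=\int_\Sigma\Big(|\nabla h|^2+\frac{\lambda^2}{\eta^2}\,
{\bf 1}_{\{h>0\}}\Big).$$
By weak compactness and Fatou's lemma, $J$ has a minimizer $h$ among the functions
in $H^1_0(U_2)$ which are $1$ on $P$. By truncation, $0\le h\le1$. Also
$J(h)\le J(v)\le J_0$, and Theorem \ref{ac} applies in
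${\rm int}\,U_2\setminus P$.

\smallskip
\emph{Step 2: the free boundary avoids the fixed boundaries.} Let $\phi=(v-h)_+$,
which belongs to $H^1_0(\mathcal N)$. As $v$ is harmonic in $\mathcal N$, we have
$\int\langle\nabla v,\nabla\phi\rangle=0$. So $J(h)\le J(\max\{h,v\})$ gives
$$\int|\nabla\phi|^2\le\lambda^2\Area(\{h=0<v\})
\le\frac{\lambda^2}{\lambda_0^2}\int|\nabla\phi|^2 ,$$
where we used that $\nabla\phi=\nabla v$ almost everywhere on $\{h=0<v\}$. Hence
$\phi=0$, that is, $v\le h\le1$.

Next, cover $\partial U_1$ by finitely many isothermal disks whose doubles have
closure in ${\rm int}\,U_2\setminus{\rm supp}\,\eta_0$. There
$\lambda/\eta=\lambda/\delta$ and $h\le1$. Fix $\delta$ so small that Theorem
\ref{ac}(2) forces $h=0$ near $\partial U_1$. By minimality, $h=0$ outside $U_1$.

By Theorem \ref{ac}(3), $\Omega=\overline{\{h>0\}}$ is compact with smooth
boundary. It is connected by the maximum principle. Thus $h$ is the capacity
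potential of $(P,\Omega)$, and
$$|\nabla h|=\lambda/\eta\ge\lambda\quad\text{on }\partial\Omega .$$

\smallskip
\emph{Step 3: proof of \eqref{entropy}.} We have
$c:=\int|\nabla h|^2=\int_{\partial\Omega}|\nabla h|\ge\lambda\Length(\partial\Omega)$.
Since $\Area(\Omega)\le J_0/\lambda^2$, we also have $c\ge c_*$. The function
$\log\eta$ vanishes on $P$, so the divergence theorem gives
$$\int_{\partial\Omega}|\nabla h|\log\frac1\eta
=\int_{\Omega\setminus P}\frac{\langle\nabla h,\nabla\eta\rangle}{\eta}
\le\frac\eps\lambda\int_\Omega|\nabla h|\,\frac\lambda\eta
\le\frac{\eps}{2\lambda}J(h)\le c_*\le c .$$

\smallskip
\emph{Step 4: convergence.} Let $U$ run through an exhaustion $U^{(j)}$, and let
$v_j$ be the capacity potential of $(P,U^{(j)})$. Choose $\lambda_j<\lambda_0$ with
$\lambda_j^2\Area(U^{(j)})\to0$. Comparing the minimizer $h_j$ with $v_j$,
$$\capa(P)\le c_j\le\int|\nabla v_j|^2+\lambda_j^2\Area(U^{(j)})
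\longrightarrow\capa(P).$$
By the parallelogram law, $\int|\nabla(h_j-v_j)|^2\to0$. Since $h_j=v_j$ on $P$,
it follows that $h_j\to h_P$ in $H^1_{\rm loc}$. Consider a closed isothermal disk
in $\Sigma\setminus P$. The means of $h_j$ on its boundary have a positive limit,
while the weight tends to $0$ on the disk. By Theorem \ref{ac}(2), $h_j$ is
positive, hence harmonic, in the disk for large $j$. So $h_j\to h_P$ locally
uniformly in $\Sigma\setminus P$. The bounds $v\le h_j\le1$ extend the uniform
convergence up to $\partial P$.
\end{proof}

We now join the two constructions. The use of the square root of a positive
harmonic function as a test function is classical; see for instance \cite{LW}.

\begin{proposition}[Free boundary stability inequality]\label{key}
Suppose that $\Sigma$ has infinite area and $\Theta_a<\theta<\infty$. Let $P$ be a
full domain and let $(\Omega,h,c,\lambda)$ be a term of the sequence in Lemma
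\ref{bernoulli}. Set
$$T=1/c,\qquad y=Th,\qquad \ell=c/\lambda,\qquad
b=\big(C_0\theta^\gamma\ell^{4a}\big)^{-1}.$$
Then there is a test function $f\ge0$, with $f^2=y+b$ on $\Omega$ and $f^2\le b$
elsewhere, such that
\begin{equation}\label{keyineq}
\begin{split}
I_0(f)\le{}&2\pi a\Big(\int_0^T\big(1-n(\{y>t\})\big)dt+\big(1-n(\Omega)\big)b\Big)\\
&+\frac14\log(T+b)+a\log\Length(\partial P)+\frac\gamma4\log\theta+C_1 ,
\end{split}
\end{equation}
where $C_1$ depends only on $a$.
\end{proposition}

\begin{proof}
Let $F$ be given by Lemma \ref{outside}, and put $f=(y+bF^2)^{1/2}$. The flux of
$y$ through each level curve is $1$. By the co-area formula,
$\int_\Omega|\nabla f|^2=\frac14\int_0^T(t+b)^{-1}dt$. Therefore
\begin{equation}\label{split}
I_0(f)=\frac14\log\frac{T+b}{b}+a\int_\Omega Ky+bI_0(F),\qquad
bI_0(F)\le2\pi a(1-n(\Omega))b+1 .
\end{equation}

We compute $\int_\Omega Ky$. Since $P$ is full and $\Omega$ is connected, each
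component of $\Omega\setminus P$ reaches both $\partial P$ and $\partial\Omega$. By
the Hopf lemma, $\nabla y\ne0$ on these curves. Let $q_1,\dots,q_m$ be the critical
points of $y$ in $\Omega\setminus P$, repeated according to multiplicity. As
$\partial y$ is a holomorphic form,
$$\Delta\log|\nabla y|=K+2\pi\sum_i\delta_{q_i}\quad\text{in }\Omega\setminus P .$$
Along $\partial P$, harmonicity of $y$ shows that the derivative of
$\log|\nabla y|$ in the direction of the unit normal pointing into $P$ is the
geodesic curvature of $\partial P$. Its integral is $2\pi\chi(P)-\int_PK$. So
Green's formula for $y$ and $\log|\nabla y|$ on $\Omega\setminus P$ reads
\begin{equation}\label{green}
\int_\Omega Ky=2\pi\Big(T\chi(P)-\sum_iy(q_i)\Big)
+\int_{\partial\Omega}|\nabla y|\log|\nabla y|
-\int_{\partial P}|\nabla y|\log|\nabla y| .
\end{equation}

For a regular value $t\in(0,T)$, the set $\{y>t\}$ is connected by the maximum
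principle. By the Poincar\'e--Hopf theorem, its Euler characteristic is
$\chi(P)-\#\{i:y(q_i)>t\}$. Hence
$$T\chi(P)-\sum_iy(q_i)=\int_0^T\chi(\{y>t\})\,dt
\le\int_0^T\big(1-n(\{y>t\})\big)dt .$$
By \eqref{entropy} and by Jensen's inequality, respectively,
$$\int_{\partial\Omega}|\nabla y|\log|\nabla y|\le1-\log\ell,\qquad
-\int_{\partial P}|\nabla y|\log|\nabla y|\le\log\Length(\partial P).$$
Insert these bounds in \eqref{green}, and then in \eqref{split}. Since
$$-\frac14\log b=a\log\ell+\frac\gamma4\log\theta+\frac14\log C_0,$$
the terms in $\log\ell$ cancel. We obtain \eqref{keyineq} with
$C_1=1+a+\frac14\log C_0$.
\end{proof}

We end the section by letting $j\to\infty$, first on a parabolic surface and then
on a hyperbolic one.

\begin{corollary}\label{par}
Suppose that $\Sigma$ is parabolic and $\Theta_a<\infty$.
\begin{enumerate}
\item For each full domain $P$ and each $\eps>0$, there is a test function $f$ with
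$0\le f\le1$, $f=1$ on $P$, and $I_0(f)\le2\pi a(1-n(P))+\eps$.
\item If $\Delta-aK$ is non-positive outside a compact set, then
$\Area(D(r))=O(r^2)$. In particular, $\Theta_a=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If the area is finite, then $\Theta_a=0$, and we apply Lemma \ref{outside} with
$\Omega=P$ and $\theta$ small. Otherwise, fix $\theta>\Theta_a$ and let $f_j$ be the
functions of Proposition \ref{key}. The sets $\Omega_j$ and $\{y_j>t\}$, $t<T_j$,
contain $P$. Hence
$$I_0\Big(\frac{f_j}{\sqrt{T_j+b_j}}\Big)\le2\pi a(1-n(P))
+\frac{\log(T_j+b_j)+C}{4(T_j+b_j)},$$
with $C$ independent of $j$. As $\capa(P)=0$, we have $T_j\to\infty$, which proves
(1).

(2) Let $P_0$ be a full domain outside which $\Delta-aK$ is non-positive. Each
component of $\Sigma\setminus P_0$ carries a positive solution of $\Delta u=aKu$
(see \cite[Theorem 1]{FCS} and \cite[Proposition 1]{FC}). So there is a smooth
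$u=e^w>0$ on $\Sigma$ for which $q=aK-\Delta w-|\nabla w|^2$ has compact support.
Applying \eqref{ground} to the functions in (1), we get
$\int_P|\nabla w|^2\le2\pi a+\|q\|_1$ for every full domain $P$. Thus
$\nabla w\in L^2$.

Now let $\rho=\dist(\cdot,P_0)$, $f=(1-\rho/R)_+$, and
$X=\|\nabla f\|_2^2=R^{-2}\Area(\{0<\rho<R\})$. Then
$$-a\int Kf^2=\int\big(2f\langle\nabla f,\nabla w\rangle-f^2|\nabla w|^2-qf^2\big)
\le2\|\nabla w\|_2\sqrt X+\|q\|_1 .$$
By \eqref{area}, $X\le C(1+\sqrt X)$ for $R\ge1$, with $C$ independent of $R$. So
$X$ is bounded.
\end{proof}

\begin{corollary}\label{hyp}
Suppose that $\Sigma$ is hyperbolic and $\Theta_a<\infty$. Let $P$ be a full
domain, and suppose that $I(f)\ge-M$ for every test function $f$ equal to $1$ on
$P$. Put $T=1/\capa(P)$ and $Y=Th_P$. Then $\Theta_a>0$ and
\begin{equation}\label{hypineq}
\begin{split}
\int_\Sigma VY+2\pi a\int_0^Tn(\{Y>t\})\,dt\le{}&(2\pi a+M)T+\frac14\log T\\
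&+a\log\Length(\partial P)+\frac\gamma4\log\Theta_a+C_1 .
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
The area is infinite, so Proposition \ref{key} applies with any $\theta>\Theta_a$.
We have $T_j\to T$ and $\ell_j=c_j/\lambda_j\to\infty$, so $b_j\to0$. Since
$f_j^2=T_j+b_j$ on $P$,
$$\int Vy_j\le\int Vf_j^2\le I_0(f_j)+M(T_j+b_j).$$
Also $y_j\to Y$ uniformly on compact sets. So any finite family of cycles in
$\{Y>t\}$ lies in $\{y_j>t\}$ for large $j$, and
$n(\{Y>t\})\le\liminf_j n(\{y_j>t\})$. By \eqref{keyineq} and Fatou's lemma,
\eqref{hypineq} holds with $\theta$ in place of $\Theta_a$. Let
$\theta\downarrow\Theta_a$. The left side is non-negative, so $\Theta_a$ cannot be
$0$.
\end{proof}

\section{On the problem of Fischer-Colbrie and Schoen at critical growth}

\begin{theorem}\label{main}
Let $\Sigma$ be a complete noncompact surface, let $0<a\le1/4$, and suppose that
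$L=\Delta+V-aK$ is non-positive.
\begin{enumerate}
\item If $\Theta_a=0$, then $\Sigma$ has at most quadratic area growth,
$\int_\Sigma V\le2\pi a\chi(\Sigma)$, and $\Sigma$ is conformally $\C$ or is a
flat cylinder.
\item If $0<\Theta_a<\infty$, then $\Sigma$ is hyperbolic and of Parreau--Widom
type. More precisely, if $t_0$ is so large that $P=\{G\ge t_0\}$ is a closed smooth
disk, then
\begin{equation}\label{widom}
\begin{split}
a\int_0^\infty B(t)\,dt+\frac1{2\pi}\int_\Sigma V\min\{G,t_0\}
\le{}&\frac\gamma4\log\Theta_a+at_0+\frac14\log t_0\\
&+a\log\Length(\partial P)+C_1 .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\Theta_a<\infty$. By Corollary \ref{par}(2), and by Corollary
\ref{hyp} with $M=0$, $\Sigma$ is parabolic if and only if $\Theta_a=0$.

In case (1), Corollary \ref{par} gives the area growth. It also gives test
functions $f_j$, equal to $1$ on the domains $P_j$ of an exhaustion, with
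$$\int_{P_j}V\le I_0(f_j)\le2\pi a(1-n(P_j))+1/j .$$
So $0\le\int_\Sigma V\le2\pi a\chi(\Sigma)$, and $\Sigma$ is a plane or an annulus.
Being parabolic, it is conformally $\C$ or $\C^*$. In the second case,
$I_0(f_j)\to0$. For any test function $\phi$ and large $j$, the Cauchy--Schwarz
inequality for the non-negative form $I_0$ gives
$\big(a\int K\phi\big)^2\le I_0(f_j)I_0(\phi)$. Hence $K\equiv0$.

In case (2), we have $h_P=\min\{G,t_0\}/t_0$ and $\capa(P)=2\pi/t_0$. Thus
$T=t_0/2\pi$ and $Y=\min\{G,t_0\}/2\pi$, and $n(\{Y>t\})=B(2\pi t)$ for $0<t<T$.
Since $B$ vanishes on $[t_0,\infty)$, \eqref{widom} follows from \eqref{hypineq}
with $M=0$.
\end{proof}

We now show that there is no further restriction. The metrics below reduce, on the
unit disk, to $(1-|z|^2)^{-2\alpha}|dz|^2$, which are the examples used in
\cite{BC}.

\begin{theorem}\label{class}
Let $0<a\le1/4$. An open Riemann surface $\Sigma$ has a complete conformal metric
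with $\Delta-aK$ non-positive and $\Theta_a<\infty$ if and only if it is $\C$,
$\C^*$, or of Parreau--Widom type. The metric can then be chosen with
$\Area(D(r))=O(r^{k_a})$ if $a<1/4$, and $\log\Area(D(r))=O(r)$ if $a=1/4$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{main}, and $\C$ and $\C^*$ have complete flat metrics.
Let $\Sigma$ be of Parreau--Widom type.

We first fill in some punctures, following Hasumi \cite[Chapter V]{Has}. For
$t>0$, $B(t)$ is finite. So $\{G>t\}$ is conformally the interior of a compact
bordered surface with finitely many points removed. Its Green's function $G-t$
tends to $0$ at the border and extends harmonically, with positive values, across
the removed points. A small closed disk about such a point, minus its center, is
therefore closed in $\Sigma$, so the point is a puncture of $\Sigma$. Adding these
punctures for all $t>0$, we obtain a Riemann surface $\widehat\Sigma\supset\Sigma$
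in which the sets $\{G\ge t\}$, $t>0$, are compact, and each contains finitely many
added points. In particular, $G$ is the Green's function of $\widehat\Sigma$.

Let $z_1,z_2,\dots$ list the critical points of $G$ in $\widehat\Sigma$, with
multiplicity, together with one more copy of each added point. By the
Poincar\'e--Hopf theorem, $B(t)=\#\{i:G(z_i)>t\}$ for almost every $t$. So
$\sum_iG(z_i)=\int_0^\infty B<\infty$. By symmetry of the Green's function of
$\widehat\Sigma$ and Harnack's inequality, the series
$$H=\sum_iG(\cdot,z_i)\ge0$$
converges, and is harmonic away from the $z_i$.

Put $s=e^{-G}$. Locally $s=|\zeta|$, where $\zeta$ is holomorphic, is determined up
to a constant of modulus one, and is a coordinate at $p$. Define
$$g=e^{2H}(1-s^2)^{-2\alpha}|d\zeta|^2 .$$
The poles of $e^H$ cancel the zeros of $d\zeta$. Hence $g$ is a smooth conformal
metric on $\Sigma$, comparable to $|dz|^2/|z|^2$ near each added point. Moreover
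$g\ge(1-s^2)^{-2\alpha}ds^2$, so
\begin{equation}\label{dist}
\dist(p,\cdot)\ge\varrho(s),\qquad\varrho(s):=\int_0^s(1-t^2)^{-\alpha}dt .
\end{equation}
As $\alpha\ge1$, $\varrho(s)\to\infty$ when $s\to1$. Thus $g$ is complete.

Let $u=(1-s^2)^{1/2}$. Computing in the coordinate $\zeta$, away from $p$ and the
$z_i$, we find
$$aK=-\frac{|\nabla s|^2}{(1-s^2)^2},\qquad
\frac{\Delta u}u=\frac{(s^2-2)|\nabla s|^2}{(1-s^2)^2}\le aK .$$
By \eqref{ground}, $\Delta-aK$ is non-positive. The flux of $G$ is $2\pi$, so
$\int_{\{s=\sigma\}}|\nabla s|=2\pi\sigma$, and the co-area formula gives
\begin{equation}\label{total}
\int_{\{s<\sigma\}}|K|=\frac{4\pi\alpha\,\sigma^2}{1-\sigma^2}.
\end{equation}
By \eqref{dist}, on $D(r)$ we have $(1-s)^{-1}\le C(1+r)^\beta$ if $a<1/4$, and
$(1-s)^{-1}\le e^{2r}$ if $a=1/4$. The area bounds follow from \eqref{total} and
\eqref{area2}.
\end{proof}

\section{A Huber-type theorem and supercritical growth}

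The next result carries \cite[Theorem 5.1]{ER}, and its improvement in \cite{BC},
to the critical rate.

\begin{theorem}\label{huber}
Let $\Sigma$ be a complete noncompact surface, with $0<a\le1/4$ and
$\Theta_a<\infty$. Suppose that $L$ is non-positive outside a compact set.
\begin{enumerate}
\item If $\Theta_a=0$, then $\Sigma$ is conformally a compact Riemann surface with
finitely many punctures, its area growth is at most quadratic, and $V$ is
integrable.
\item If $\Theta_a>0$, then $\Sigma$ is of Parreau--Widom type and $V\min\{G,1\}$
is integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a full domain $P$ whose interior contains $p$ and the compact set. Fix a
smooth function $\phi$ which vanishes near the compact set and is $1$ outside $P$.
If $f$ is a test function equal to $1$ on $P$, then $I(\phi f)\ge0$, and
$$I(f)-I(\phi f)=\int_P\big((aK-V)(1-\phi^2)-|\nabla\phi|^2\big)$$
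does not depend on $f$. So $I(f)\ge-M$ for a constant $M$.

If $\Sigma$ is parabolic, Corollary \ref{par} gives at most quadratic area growth,
hence $\Theta_a=0$. It also gives $\int_{P'}V+2\pi a\,n(P')\le2\pi a+M$ for every
full domain $P'\supset P$. So $V$ is integrable and the topology is finite. By
parabolicity, each end is a punctured disk.

If $\Sigma$ is hyperbolic, Corollary \ref{hyp} shows that $\Theta_a>0$ and that the
left side of \eqref{hypineq} is finite. Applying the maximum principle on an
exhaustion, we have $G\le CY$ outside $P$, with $C=\max_{\partial P}G/T$. Hence
$V\min\{G,1\}$ is integrable, and $B(Ct)\le n(\{Y>t\})$ for $0<t<T$. Since $B$ is
non-increasing and vanishes for large $t$, it is integrable.
\end{proof}

Beyond the critical rate, the conformal type is arbitrary.

\begin{theorem}\label{flex}
Let $0<a\le1/4$ and let $\omega(r)\to\infty$ as $r\to\infty$. Every open Riemann
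surface $\Sigma$ has a complete conformal metric such that $\Delta-aK$ is
non-positive and, for some sequence $R_j\to\infty$,
$$\Area(D(R_j))\le\omega(R_j)R_j^{k_a}\quad(a<1/4),\qquad
\Area(D(R_j))\le e^{R_j\omega(R_j)}\quad(a=1/4).$$
\end{theorem}

\begin{proof}
An open Riemann surface is Stein and has a holomorphic $1$-form without zeros
\cite[\S26]{Fo}. So $\Sigma$ has a smooth proper subharmonic function
$\tau:\Sigma\to[0,\infty)$ and a flat conformal metric $g_0$, possibly incomplete.
Let $W$ and $v$ be smooth functions on $\R$ which vanish near $-\infty$ and satisfy
$v''=(W')^2$. Define
$$\psi=-\frac{W+v}a,\qquad g=e^{2\psi(\tau)}g_0,\qquad u=e^{W(\tau)} .$$
Since $v'\ge0$ and $\Delta\tau\ge0$, in the metric $g$ we have
$$aK=\Delta\big(W(\tau)\big)+v''(\tau)|\nabla\tau|^2+v'(\tau)\Delta\tau
\ge\frac{\Delta u}u .$$
So $\Delta-aK$ is non-positive for every choice of $W$.

By Sard's theorem and properness, there are disjoint intervals
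$[t_j-2\delta_j,t_j]\subset(\tau(p),\infty)$, increasing to infinity, which contain
no critical value of $\tau$. We take
$$W'(t)=-\sum_j\frac{\kappa_j(t)}{2(t_j-t)},$$
where $\kappa_j$ is smooth, has compact support in $(t_j-2\delta_j,t_j)$, and is $1$
on $[t_j-\delta_j,t_j-\eps_j]$. The $\kappa_j$ are chosen inductively, and the
restriction of $\kappa_j$ to $(-\infty,t_j-\delta_j]$ is fixed before
$\eps_j\in(0,\delta_j)$.

On $[t_j-\delta_j,t_j-\eps_j]$, up to affine functions of $t$ which do not depend on
$\eps_j$,
$$W=\tfrac12\log(t_j-t),\qquad v=-\tfrac14\log(t_j-t),\qquad
\psi=-\alpha\log(t_j-t).$$
The $g_0$-gradient of $\tau$ is bounded above and away from zero on
$\{t_j-\delta_j\le\tau\le t_j\}$. So there is a constant $A_j$, independent of
$\eps_j$ and of all later choices, such that the compact set
$E_j=\{\tau\le t_j-\eps_j\}$ satisfies
$$\Area(E_j)\le A_j\eps_j^{1-2\alpha},\qquad
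D(R_j)\subset E_j,\quad\text{where }
R_j=\frac1{A_j}\int_{\eps_j}^{\delta_j}t^{-\alpha}dt .$$
As $\eps_j\to0$, we have $R_j\to\infty$. If $\alpha>1$, then
$\Area(E_j)/R_j^{k_a}$ stays bounded, because $k_a=(2\alpha-1)/(\alpha-1)$. If
$\alpha=1$, then $\Area(E_j)\le A_j\delta_j^{-1}e^{A_jR_j}$. So we can fix $\eps_j$
small enough that $R_j\ge j$ and the required bound holds. Every geodesic disk is
then relatively compact, and $g$ is complete.
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{ER}, a complete parabolic surface with $\Delta-aK$
non-positive and $\int K^+<\infty$ is shown to be conformally $\C$ or $\C^*$. Let
$a\le1/4$. By Theorem \ref{main}, the condition on $K^+$ can be replaced by
$\Theta_a<\infty$. By Theorem \ref{flex}, applied to a punctured torus, it cannot
be omitted.
\end{remark}

\begin{remark}
The critical rate cannot be exceeded in Theorem \ref{class} even if the area bound
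is imposed at all radii. Let $\omega>0$ increase to infinity, and define $\sigma(r)$
by $\varrho(\sigma(r))=r\omega(r)$. Choose integers $n_1<n_2<\cdots$ so sparse that
$\prod_j(1+2\sigma(r)^{n_j})\le\omega(r)$ for large $r$. Let $\Sigma$ be the unit
disk minus the zeros of $F(z)=\prod_j(1-2z^{n_j})$, with $p=0$. This surface is
hyperbolic, and is not of Parreau--Widom type, because each factor contributes
$\log2$ to $\int B$. For the metric
$$g=|F|^{-2}(1-|z|^2)^{-2\alpha}|dz|^2$$
we have $D(r)\subset\{|z|<\sigma(r)\}$ for large $r$. As in the proof of Theorem
\ref{class}, $g$ is complete, $\Delta-aK$ is non-positive, and \eqref{total} holds
with $s=|z|$. By \eqref{area2}, $\Area(D(r))$ is $O(\omega(r)^\beta r^{k_a})$ if
$a<1/4$, and $O(r^2e^{2r\omega(r)})$ if $a=1/4$.
\end{remark}

\section{Applications to minimal surfaces and to the spectrum}

A minimal surface is called \emph{$a$-stable} if $\Delta+a(|A|^2+{\rm Ric}(N,N))$
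is non-positive. For $a<1$, this is weaker than stability. The following is a
version of \cite[Theorem 3]{FCS} for small $a$. It applies, in particular, to
parabolic surfaces.

\begin{theorem}
Let $\Sigma$ be a complete, noncompact, oriented, $a$-stable minimal surface in an
oriented $3$-manifold with scalar curvature $S\ge0$, where $0<a\le1/4$. Suppose
that $\Theta_a<\infty$, and that bounded holomorphic functions do not separate the
points of $\Sigma$. Then either $\Sigma$ is conformally $\C$ and
$\int_\Sigma(S+|A|^2)\le4\pi$, or $\Sigma$ is a flat totally geodesic cylinder
along which $S=0$.
\end{theorem}

\begin{proof}
By \eqref{jacobi}, $L$ is non-positive with $V=\frac a2(S+|A|^2)$. The surface is
not of Parreau--Widom type, so case (1) of Theorem \ref{main} holds.
\end{proof}

Finally, let $\lambda_0(\Sigma)$ be the bottom of the spectrum of $-\Delta$. A
surface with $\lambda_0(\Sigma)>0$ has at least exponential area growth, so the
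results of \cite{ER,BC} do not apply to it.

\begin{theorem}
A complete surface with $K\ge-1$ and $\lambda_0(\Sigma)=1/4$ is of Parreau--Widom
type. In particular, this holds for the quotient of the hyperbolic plane by any
torsion-free Fuchsian group with exponent of convergence at most $1/2$.
\end{theorem}

\begin{proof}
For every test function, $\int|\nabla f|^2\ge\frac14\int f^2\ge-\frac14\int Kf^2$.
So $\Delta-\frac14K$ is non-positive. By Bishop's comparison theorem,
$\Theta_{1/4}\le1$. Since $\lambda_0(\Sigma)>0$, the surface is not parabolic, and
case (2) of Theorem \ref{main} holds. For the last assertion, the quotient has
$\lambda_0=1/4$ whenever the exponent is at most $1/2$, by the
Elstrodt--Patterson--Sullivan formula \cite{Su}.
\end{proof}

\begin{thebibliography}{FCS}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for
a minimum problem with free boundary}, J. Reine Angew. Math. {\bf 325} (1981),
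105--144.

\bibitem[BC]{BC} P. B\'erard and P. Castillon, \emph{Inverse spectral positivity
for surfaces}, Rev. Mat. Iberoam. {\bf 30} (2014), 1237--1264.

\bibitem[Ca]{Ca} P. Castillon, \emph{An inverse spectral problem on surfaces},
Comment. Math. Helv. {\bf 81} (2006), 271--286.

\bibitem[CM]{CM} T. Colding and W. Minicozzi, \emph{Estimates for parametric
elliptic integrands}, Int. Math. Res. Not. (2002), no. 6, 291--297.

\bibitem[dCP]{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal
surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. {\bf 1} (1979), 903--906.

\bibitem[ER]{ER} J. M. Espinar and H. Rosenberg, \emph{A Colding-Minicozzi
stability inequality and its applications}, Trans. Amer. Math. Soc. {\bf 363}
(2011), 2447--2465; arXiv:0808.3011.

\bibitem[FC]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite
Morse index in three manifolds}, Invent. Math. {\bf 82} (1985), 121--132.

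\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of
complete stable minimal surfaces in $3$-manifolds of non-negative scalar
curvature}, Comm. Pure Appl. Math. {\bf 33} (1980), 199--211.

\bibitem[Fo]{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in
Math. 81, Springer, 1981.

\bibitem[Gr]{Gr} M. Gromov, \emph{Four lectures on scalar curvature},
arXiv:1908.10612.

\bibitem[Har]{Har} P. Hartman, \emph{Geodesic parallel coordinates in the large},
Amer. J. Math. {\bf 86} (1964), 705--727.

\bibitem[Has]{Has} M. Hasumi, \emph{Hardy Classes on Infinitely Connected Riemann
Surfaces}, Lecture Notes in Math. 1027, Springer, 1983.

\bibitem[K]{K} S. Kawai, \emph{Operator $\Delta-aK$ on surfaces}, Hokkaido Math. J.
{\bf 17} (1988), 147--150.

\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free
boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 4} (1977),
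373--391.

\bibitem[LW]{LW} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and
rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 39} (2006),
921--982.

\bibitem[Liu]{Liu} D. Liu, \emph{Spectral Geroch conjecture and noncompact area
enlargeable summands}, arXiv:2608.24853.

\bibitem[P]{P} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet
Math. Dokl. {\bf 24} (1981), 274--276.

\bibitem[SST]{SST} K. Shiohama, T. Shioya and M. Tanaka, \emph{The Geometry of
Total Curvature on Complete Open Surfaces}, Cambridge Tracts in Math. 159,
Cambridge Univ. Press, 2003.

\bibitem[Su]{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian
geometry}, J. Differential Geom. {\bf 25} (1987), 327--351.

\bibitem[W]{W} H. Widom, \emph{$\mathcal H_p$ sections of vector bundles over
Riemann surfaces}, Ann. of Math. {\bf 94} (1971), 304--324.

\end{thebibliography}
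\end{document}
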